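# Stable breathing of dissipative light bullets in birefringent Kerr resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional coupled Lugiato–Lefever equations have breathing dissipative light bullets that are asymptotically stable against all small localized perturbations. The result holds for every cross-phase modulation coefficient $0<b<1$. The breathers appear through a supercritical Hopf bifurcation as the injection increases, their frequency follows from a cubic equation, and they persist under weak group-velocity mismatch.

---

Light bullets are wave packets confined in two transverse directions and in time. In a conservative Kerr medium they are unstable to collapse [1]. In driven Kerr resonators, simulations have found stationary dissipative light bullets (DLBs) [2], and Gopalakrishnan, Tlidi, Taki and Panajotov observed breathing ones numerically in a birefringent resonator [3]. Later numerical work obtained oscillating bullets by adding a parabolic potential [4], or higher-order dispersion and aberration [5]. Stability theorems for cavity solitons are available in one dimension [6]. To our knowledge, none is known for a three-dimensional bullet, stationary or breathing, in a uniformly driven Kerr resonator.

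This Letter gives such a theorem for the model of [3], on the whole space. It also identifies a mechanism: one polarization mode acts as an activator and the other as an inhibitor. A fast inhibitor stabilizes the bullet, and a slower one makes it breathe.

The model is the coupled Lugiato–Lefever system [3,7]

$$
\partial_tE_j=-\big[1+i(\theta_j-|E_j|^2-b|E_{3-j}|^2)\big]E_j+F_j+i\nabla^2E_j\pm\delta\,\partial_\tau E_j. \tag{1}
$$

The indices $j=1,2$ label the $x$ and $y$ polarizations, and $\nabla^2$ acts on $(x,y,\tau)\in\mathbb R^3$, with radius $r$. The injection is $(F_1,F_2)=E_I(\cos\psi,\sin\psi)$, and $\delta=\Delta\beta_1$ is the group-velocity mismatch. An isotropic medium has $b=2/3$.

By a DLB we mean a solution that differs from a continuous wave (CW) by a nonzero function in $H^2(\mathbb R^3)$. We call it *stable* if every solution starting close to it in $H^2$ exists for all $t\ge0$ and converges exponentially to one of its space-time translates. No symmetry is imposed on the perturbation.

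**Theorem.** *Let $0<b<1$. Set $K=2+b-\theta_2$ and $K_b=16b^{5/2}(1-b)$, and assume $K_b/27<K<K_b$. Let $h\in(1,3)$ be the root of*

$$
h(2h^2-4h+3)=K_b/K. \tag{2}
$$

*For every sufficiently negative $\theta_1$, and then every sufficiently small $\varepsilon>0$, there are an angle $\psi$ and a threshold $E_H$ with the following properties.*

1. *For $\delta=0$ and $E_I$ near $E_H$, Eq. (1) has a stationary spherical DLB of amplitude $O(\varepsilon)$. It is stable for $E_I<E_H$.*
2. *For $\delta=0$ and $E_I$ slightly above $E_H$, there is a stable time-periodic spherical DLB. Its oscillation amplitude is of order $(E_I-E_H)^{1/2}$, and its angular frequency at onset is*
$$
\Omega=\varepsilon^2\big[\,2h\sqrt{h^2-1}+o(1)\big].
$$
*The slowest CW mode decays at the rate $\varepsilon^2[1+o(1)]$. The errors vanish as $\varepsilon\to0$ and then $\theta_1\to-\infty$.*
3. *Each of these breathers persists, and stays stable, under small changes of all parameters, including $\delta$. It is then periodic in a frame moving along $\tau$, at a speed at most proportional to the change.*

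For $b=2/3$ the hypothesis holds whenever $0.74\le\theta_2\le2.59$.

Small spots near a Turing instability with one critical wavenumber were constructed for the Swift–Hohenberg equation in [8]. Here there are two critical wavenumbers. Our reduction adapts the Birman–Schwinger method for dispersion relations that degenerate on a sphere [9]. Quadratic couplings of opposite sign are a known cause of time dependence in extended patterns with two wavenumbers [10]. Oscillatory instabilities of spots are also familiar in activator–inhibitor systems [11].

**CW solutions.** Set $\delta=0$ until further notice. A CW solution with intensities $I_j$ is $\bar E_j=F_j/(1+i\xi_j)$, where $\xi_j=\theta_j-I_j-bI_{3-j}$ and $F_j^2=I_j(1+\xi_j^2)$. Write $E_j=\bar E_j(1+p_j+iq_j)$ and $U=(p_1,p_2,q_1,q_2)$. Equation (1) becomes

$$
\partial_tU=LU+B(U,U)+B_3(U,U,U),
$$

with $B$ and $B_3$ symmetric multilinear forms. At wavenumber $k$,

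$$
L(k)=-1+\begin{pmatrix}0&X\\2G-X&0\end{pmatrix},\qquad
B(U,U)=\begin{pmatrix}-2(Gp)q\\ 2(Gp)p+G(p^2+q^2)\end{pmatrix}.
$$

Products of vectors are componentwise, $X=\operatorname{diag}(X_1,X_2)$ with $X_j=\xi_j+k^2$, and $G=\left(\begin{smallmatrix}I_1&bI_2\\ bI_1&I_2\end{smallmatrix}\right)$.

The matrix $L+1$ is the standard symplectic matrix times $\operatorname{diag}(X-2G,X)$. This second factor is Hermitian for the weights $I_j$ and equals $k^2+O(1)$. A mismatch $\delta$ only adds a Hermitian term $O(k)$ to it. For large $k$ it therefore defines a uniformly equivalent scalar product in which $L+1$ is skew-adjoint, so

$$
|e^{tL(k)}|\le Ce^{-t}\qquad(k\text{ large}). \tag{3}
$$

Let $\eta=1/(\xi_2-\xi_1)>0$, and consider $\eta\to0$, $I_j\to1$. In the variables $p_j\pm iq_j$, the matrix $L$ is $\operatorname{diag}(-iX_1,iX_1,-iX_2,iX_2)$ plus a bounded matrix. Diagonal entries whose difference diverges decouple in the limit, by taking Schur complements. Along any sequence of wavenumbers, we can pass to a subsequence on which only the following blocks remain:

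- An isolated entry gives $\operatorname{Re}\lambda=-1$.
- Bounded $X_1+X_2$ gives blocks with $\operatorname{Re}\lambda\le-1+b<0$.
- Bounded $X_j$ gives $\lambda=-1\pm[1-(X_j-1)^2]^{1/2}$.

All eigenvalues are thus uniformly damped, except one simple real branch $\lambda_j$ near each point $X_j=1$. The characteristic equation is

$$
\prod_{j=1,2}\big[(\lambda+1)^2-X_j(2I_j-X_j)\big]=4b^2I_1I_2X_1X_2 .
$$

It gives, analytically in $\eta$ and with the upper sign for $j=1$,

$$
(\lambda_j+1)^2=X_j(2I_j-X_j)\pm4b^2\eta I_1I_2X_j+O(\eta^2). \tag{4}
$$

By the implicit function theorem, the maxima $\Gamma_j=\max_k\lambda_j$ vanish together at $I_j=1\mp2b^2\eta+O(\eta^2)$. They are attained at $X_j=1+O(\eta^2)$. Since $\theta_2-\theta_1=1/\eta+O(\eta)$, this double threshold exists for all sufficiently negative $\theta_1$. We denote the injection there by $F_j^c$. At threshold, $\lambda_j=-D_j(k-k_j)^2+O(|k-k_j|^3)$, with

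$$
k_1^2=1/\eta+O(1),\qquad k_2^2=K+O(\eta),\qquad D_j=2k_j^2[1+O(\eta)].
$$

Up to $O(\eta^2)$, the right and left null vectors of $L(k_j)$, normalized by $v_j^*v_j=1$, are

$$
\begin{aligned}
v_1&=(1,2b\eta,1,0), & v_1^*&=(\tfrac12,0,\tfrac12,b\eta),\\
v_2&=(-2b\eta,1,0,1), & v_2^*&=(0,\tfrac12,-b\eta,\tfrac12).
\end{aligned}
$$

We have $B(v_1,v_1)=(-2,0,4,2b)+O(\eta)$, and symmetrically for $v_2$. In $2B(v_1,v_2)$, the first and third entries add up to $(4b^2-8b)\eta+O(\eta^2)$, and the fourth is $2b+O(\eta)$. Hence

$$
\begin{gathered}
c_j:=v_j^*B(v_j,v_j)=1+O(\eta),\qquad c_3:=v_2^*B(v_1,v_1)=b+O(\eta),\\
\gamma:=-2v_1^*B(v_1,v_2)=4b(1-b)\eta+O(\eta^2)>0.
\end{gathered} \tag{5}
$$

Mode 1 feeds mode 2, while mode 2 inhibits mode 1.

To move off the threshold at fixed detunings, let $N=\partial\Gamma/\partial\log F$. Equation (4) gives $\partial\Gamma/\partial I=1+O(\eta)$, and

$$
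d\log F_j=\frac{dI_j}{2I_j}-\frac{\xi_j(dI_j+b\,dI_{3-j})}{1+\xi_j^2}.
$$

As $\eta\to0$ this linear map becomes lower triangular, with diagonal entries $1/2$ and $K^2/[2+2(1-K)^2]$. Thus $N$ is bounded and invertible, and its first row tends to $(2,0)$. We choose

$$
\log F_j=\log F_j^c+\varepsilon^2\big[s-(N^{-1}\mu^0)_j\big],\qquad \mu=\mu^0-sN(1,1)^T, \tag{6}
$$

where $\mu^0=(1,\mu_2^0)$, with $\mu_2^0\ge1$, is fixed below. The small parameter $s$ changes $E_I$ at fixed $\psi$. This injection shifts $\lambda_j(k)$ by $-\varepsilon^2\mu_j+O(\varepsilon^2|k-k_j|+\varepsilon^4)$. Constants in estimates for $\varepsilon\to0$ may depend on $\eta$.

**Reduction to two amplitudes.** We represent a field of angular momentum $\ell$ by its density $g$, as $Y_\ell\int_0^\infty g(k)\,k\,j_\ell(kr)\,dk$. Here $Y_\ell$ is a spherical harmonic, with $Y_0=1$, and $j_\ell$ is a spherical Bessel function. The $L^2$ norms of the field and of $g$ are proportional. The addition theorem and Hankel inversion give the classical identity

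$$
\frac{\sin k''r}{r}\,k'j_\ell(k'r)=\frac12\int_{|k'-k''|}^{k'+k''}P_\ell\!\left(\frac{k^2+k'^2-k''^2}{2kk'}\right)k\,j_\ell(kr)\,dk, \tag{7}
$$

where $P_\ell$ is the Legendre polynomial.

Let $\|g\|_1=\int(1+k)|g|\,dk$ and $\|g\|_*=\|g\|_1+\sup|g|$. We have $|P_\ell|\le1$, and $\frac12\int(1+k)\,dk=\min(k',k'')+k'k''$ over the range in (7). So for radial $f$,

$$
\|B(f,g)\|_*\le C\|f\|_1\|g\|_1\qquad\text{uniformly in }\ell. \tag{8}
$$

Iteration gives the corresponding bound for $B_3$.

Define the windows $W_j=\{|k-k_j|\le\varepsilon^{1/2}\}$. Split $g=\sum_j\mathbf 1_{W_j}(v_j^*g)v_j+g^\perp$, and set

$$
(Zg)_j=\int_{W_j}v_j^*g\,dk,\qquad \|g\|_\varepsilon=\sum_j\int_{W_j}|v_j^*g|\,dk+\varepsilon^{-1/4}\|g^\perp\|_1 .
$$

Consider $R_\Lambda=\varepsilon(\varepsilon^2\Lambda-L)^{-1}$ on the half-plane $\mathbb H=\{\operatorname{Re}\Lambda\ge-1/100\}$. By the CW analysis and (3), $R_\Lambda=O(\varepsilon)$ outside fixed neighborhoods of $k_1$ and $k_2$. Inside them,

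$$
|R_\Lambda|\le \frac{C\varepsilon}{\varepsilon^2(1+|\Lambda|)+(k-k_j)^2}+C\varepsilon .
$$

Integration yields

$$
\|R_\Lambda f\|_1\le C\big[(1+|\Lambda|)^{-1/2}+\varepsilon\big]\|f\|_*,\qquad
\|(R_\Lambda f)^\perp\|_1\le C\varepsilon^{1/2}\|f\|_*. \tag{9}
$$

For bounded $\Lambda$ and $k\in W_j$, Taylor expansion of $\lambda_j$ and its eigenprojection gives

$$
R_\Lambda=\phi_j\big[v_jv_j^*+O(\varepsilon^{1/2})\big]+O(\varepsilon),\qquad
\phi_j=\frac{\varepsilon}{\varepsilon^2(\Lambda+\mu_j)+D_j(k-k_j)^2}. \tag{10}
$$

Moreover $\int_{W_j}\phi_j\,dk=2/\Sigma_j+O(\varepsilon^{1/2})$, where $\Sigma_j(\Lambda)=\frac2\pi\sqrt{D_j(\Lambda+\mu_j)}$. Put $\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$ and $S_\Lambda w=\sum_jw_jv_j\mathbf 1_{W_j}\phi_j/\int_{W_j}\phi_j$, so that $ZS_\Lambda=1$.

Because $k_1>2k_2$, no triangle has sides $(k_1,k_2,k_2)$. All other triples of critical wavenumbers satisfy the triangle inequalities in (7) strictly. Combining (7)–(10), we obtain for $\ell=0,1$ and bounded $\Lambda$

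$$
\big\|R_\Lambda B(f,g)-S_\Lambda\Sigma^{-1}\mathcal B_\ell(Zf,Zg)\big\|_\varepsilon\le C\varepsilon^{1/4}\|f\|_\varepsilon\|g\|_\varepsilon. \tag{11}
$$

Here, with $\nu=k_2/(2k_1)$,

$$
\mathcal B_\ell(z,w)=\begin{pmatrix}
c_1P_\ell(\frac12)z_1w_1-\frac\gamma2\big[P_\ell(1-2\nu^2)z_2w_1+P_\ell(\nu)z_1w_2\big]\\[2pt]
c_3P_\ell(\nu)z_1w_1+c_2P_\ell(\frac12)z_2w_2\end{pmatrix}.
$$

The error in (11) has three sources. The inputs $f^\perp$ and $g^\perp$ contribute $O(\varepsilon^{1/4})$ by the choice of norm. The $\perp$ part of the output contributes $O(\varepsilon^{-1/4}\varepsilon^{1/2})$ by (9). Freezing the coefficients on the windows contributes $O(\varepsilon^{1/2})$. These estimates also hold for $s$ in a small complex disk independent of $\varepsilon$, and the operators are analytic in $s$.

**Breathing frequency.** The stationary amplitude equation suggested by (11) is $\Sigma(0)z=\mathcal B_0(z,z)$, that is,

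$$
\Sigma_1(0)z_1=c_1z_1^2-\gamma z_1z_2,\qquad \Sigma_2(0)z_2=c_3z_1^2+c_2z_2^2. \tag{12}
$$

We analyze it first and then transfer the results to Eq. (1). For a positive solution put

$$
\rho=\frac{z_2}{z_1},\quad a=\frac{\gamma\rho}{c_1-\gamma\rho},\quad m=\frac{c_2\rho^2}{c_3+c_2\rho^2},\quad \kappa=\frac{1-2m}{a},\quad T=\frac{\mu_1}{2a\mu_2}.
$$

For bounded $\kappa$, the relation $1-2m=a\kappa$ has an analytic solution $\rho(\kappa,\eta)=\sqrt b+O(\eta)$, with $\partial_\kappa\rho<0$ for small $\eta>0$. Equation (12) has a positive solution with this ratio exactly when

$$
\frac{\mu_1}{\mu_2}=\frac{D_2}{D_1}\left[\frac{\rho(c_1-\gamma\rho)}{c_3+c_2\rho^2}\right]^2=\frac{K\eta}{4b}+O(\eta^2). \tag{13}
$$

By (5), $a=4b^{3/2}(1-b)\eta+O(\eta^2)$. Hence $T$ is analytic in $(\kappa,\eta)$ and tends to $T_0=K/(2K_b)$.

Let $\sigma_j=(1+\Lambda/\mu_j)^{1/2}$, with $\operatorname{Re}\sigma_j>0$. In relative amplitudes, the linearization $\Sigma(\Lambda)-2\mathcal B_\ell(z,\cdot)$ becomes $\operatorname{diag}(\sigma_1,\sigma_2)-M_\ell$, where

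$$
M_\ell=\begin{pmatrix}2(1+a)P_\ell(\frac12)-aP_\ell(1-2\nu^2)&-aP_\ell(\nu)\\ 2(1-m)P_\ell(\nu)&2mP_\ell(\frac12)\end{pmatrix}.
$$

Call its determinant $d_\ell(\Lambda)$. Measuring $\Lambda$ in units of $\mu_1$, we find

$$
\frac{d_0}{a}=(\sigma_1-2-a)\left(\kappa+\frac{2T\Lambda}{\sigma_2+1}\right)+1+a\kappa .
$$

This expression is analytic in $\eta$. It diverges as $|\Lambda|\to\infty$ in $\mathbb H$, uniformly for small $\eta$. At $\eta=0$ it equals $(\sigma-2)Q$, where

$$
Q(\Lambda)=T_0\Lambda+\kappa+\frac1{\sigma-2},\qquad \sigma=\sqrt{1+\Lambda}.
$$

Take $\kappa=\kappa_0:=(2-h)/(2h^2-4h+3)$, which is less than 1. Equation (2) gives the factorization

$$
(\sigma-2)Q=T_0(\sigma^2-2h\sigma+2h^2-1)(\sigma+2h-2). \tag{14}
$$

The only roots with $\operatorname{Re}\sigma\ge0$ are $\sigma=h\pm i\sqrt{h^2-1}$. They correspond to $\Lambda=\pm i\omega_0$, with $\omega_0=2h\sqrt{h^2-1}$. Differentiating (14) shows that $Q'(i\omega_0)$ is a positive multiple of

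$$
\sqrt{h^2-1}\,(6h^2-8h+3)-ih(8h-2h^2-5).
$$

Both polynomials are positive for $1<h<3$, so

$$
1/Q'(i\omega_0)=\alpha+i\beta,\qquad \alpha,\beta>0. \tag{15}
$$

In particular, $\partial_\kappa\operatorname{Re}\Lambda=-\alpha<0$.

For small $\eta$ there is therefore a value $\kappa_H\to\kappa_0$ at which the only zeros of $d_0$ in $\mathbb H$ are a simple imaginary pair. We use $\kappa_H$ in (13) to fix $\mu_2^0$.

**Effect of the optical injection.** From (13),

$$
\frac{d\log(\mu_1/\mu_2)}{d\log\rho}=2(1-a-2m)=-2a(1-\kappa)<0 .
$$

So $\kappa$ increases with $\mu_1/\mu_2$. Since $\mu_2^0\to\infty$, Eq. (6) gives $d\log(\mu_1/\mu_2)/ds\to-2$ at $s=0$. Raising $E_I$ thus lowers $\kappa$ and moves the pair transversally into the right half-plane.

**The stationary bullet and its spectrum.** A radial field with density $\varepsilon g$ is stationary if

$$
g=R_0\big[B(g,g)+\varepsilon B_3(g,g,g)\big].
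$$

By (11), the right side differs from $S_0\Sigma^{-1}\mathcal B_0(Zg,Zg)$ by $O(\varepsilon^{1/4})$ in $C^1$ on bounded sets. The latter map has the fixed point $S_0z$. It is nondegenerate uniformly in $\varepsilon$, because $d_0(0)\ne0$.

The contraction principle gives an exact solution $g=S_0z+O(\varepsilon^{1/4})$, analytic in $s$ and real for real $s$. In physical space it is

$$
U_*=\varepsilon\sum_{j=1,2}z_jv_j\,e^{-\varepsilon r\sqrt{\mu_j/D_j}}\,\frac{\sin k_jr}{r}+O\!\left(\frac{\varepsilon^{5/4}}{1+r}\right).
$$

A density with finite $\|\cdot\|_*$ is square integrable, and $R_0=O(k^{-2})$ at infinity, so $U_*\in H^2$. By elliptic regularity, $U_*$ lies in every $H^n$ and each of its derivatives is $O(\varepsilon)$ in the supremum norm.

Let $\mathcal L=L+V$ be the linearization about $U_*$. We first show that eigenvalues decide its stability. Split $e^{tL}$ into a low-wavenumber part and a high-wavenumber part obeying (3), and expand the propagator in a Dyson series in $V$. Since $V$ is small, the terms with only high factors sum to $O(e^{-t/2})$. Every other term of positive order contains a low factor next to the decaying potential $V$, and this product is compact by Rellich's theorem. Thus, in any fixed $H^n$,

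$$
\text{propagator}=(e^{tL})_{\rm low}+\text{compact}+O(e^{-t/2}). \tag{16}
$$

The first term is bounded by $C_\varepsilon e^{-\varepsilon^2t/2}$, so the essential growth bound is at most $-\varepsilon^2/2$. By [12], the spectrum in $\varepsilon^2\mathbb H$ consists of finitely many eigenvalues of finite multiplicity, and the propagator decays exponentially on their spectral complement.

In sector $\ell$, the number $\varepsilon^2\Lambda$ is an eigenvalue exactly when $g=\mathcal Kg$ has a nonzero solution with $\|g\|_1<\infty$, where $\mathcal K=R_\Lambda V/\varepsilon$. Indeed, an $H^2$ field has $\|g\|_1<\infty$ by the Cauchy–Schwarz inequality, and the converse follows as for $U_*$. By (8) and (9), $\mathcal K$ is a contraction for large $|\Lambda|$, uniformly in $\ell$. We may therefore assume that $\Lambda$ is bounded.

For $\ell=0,1$, Eq. (11) gives $\mathcal K=S_\Lambda AZ+\mathcal E$, with $A=2\Sigma^{-1}\mathcal B_\ell(z,\cdot)$ and $\|\mathcal E\|=O(\varepsilon^{1/4})$. The eigenvalues are the zeros of

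$$
\det\big[1-Z(1-\mathcal E)^{-1}S_\Lambda A\big]=\frac{d_\ell}{\sigma_1\sigma_2}+O(\varepsilon^{1/4}).
$$

A simple zero gives a one-dimensional kernel and a simple pole of $(\varepsilon^2\Lambda-\mathcal L)^{-1}=\varepsilon^{-1}(1-\mathcal K)^{-1}R_\Lambda$. It is therefore an algebraically simple eigenvalue. By analyticity in $(\Lambda,s)$, the zeros and their $s$-derivatives converge to those of $d_\ell$.

For $\ell=0$ this yields exactly one simple pair. It crosses the imaginary axis transversally at some $s_H\to0$, with $\Lambda=\pm i\omega$. This defines $E_H$ and $\Omega=\varepsilon^2\omega$.

For $\ell=1$ we have

$$
d_1=(\sigma_1-1)(\sigma_2-m)-2a\nu^2(\sigma_2-1).
$$

Since $m\to1/2$, the inequality $|\sigma_2-1|\le|\sigma_2-m|$ holds in $\mathbb H$. Every zero thus satisfies $|\sigma_1-1|\le2a\nu^2$, and Rouché's theorem shows that there is exactly one. It accounts for the three translation modes.

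For $\ell\ge2$ we need a uniform bound. We have $P_2(\frac12)=-\frac18$ and $P_3(\frac12)=-\frac7{16}$. For $\ell\ge4$ we use Bernstein's inequality $|P_\ell(\cos\vartheta)|\le[2/(\pi\ell\sin\vartheta)]^{1/2}$ [13]. Together they give $|P_\ell|\le0.45$ on a fixed neighborhood of $\frac12$ for all $\ell\ge2$.

Suppose that $g=\mathcal Kg$, and let $y_j=z_j^{-1}\int_{W_j}|v_j^*g|\,dk$. By (9), $\|g^\perp\|_1\le C\varepsilon^{1/2}|y|$. Take absolute values in (7) and (10), bounding all other Legendre factors by 1. For small real $s$ this gives, componentwise,

$$
y\le1.01\begin{pmatrix}0.9+1.9a&a\\2(1-m)&0.9m\end{pmatrix}y+O(\varepsilon^{1/4})|y| .
$$

The factor $1.01$ allows for $\operatorname{Re}\Lambda\ge-1/100$. The spectral radius of the matrix tends to $0.9$ as $\eta\to0$, so $g=0$. There are no eigenvalues with $\ell\ge2$ in $\varepsilon^2\mathbb H$.

**Saturation of the oscillation.** We now work with radial functions in $H^{10}$, where the nonlinearity is smooth. At $s_H$ the center space is two-dimensional and its complement decays exponentially. There is then a local center manifold of any prescribed finite smoothness [14]. Its normal form at $s_H$ is

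$$
\dot{\mathcal A}=i\Omega\mathcal A+\mathcal C|\mathcal A|^2\mathcal A+\cdots .
$$

If $\operatorname{Re}\mathcal C<0$, the Hopf theorem gives an attracting cycle of size $(s-s_H)^{1/2}$ for $s$ slightly above $s_H$ [15]. It remains to check this sign.

Let the critical eigenfunction have density $\varepsilon\zeta$, with $\|\zeta\|_\varepsilon$ of order one. Since $\zeta=\mathcal K\zeta$, we can normalize it so that $Z\zeta$ converges to a null vector of the reduced problem. Put $\tilde B=B+3B_3(U_*,\cdot,\cdot)$. Away from the zeros of $d_0$, Eq. (11) gives

$$
\begin{aligned}
\mathcal T_\Lambda(f,g)&:=\varepsilon(\varepsilon^2\Lambda-\mathcal L)^{-1}\tilde B(f,g)\\
&=S_\Lambda\big[\Sigma-2\mathcal B_0(z,\cdot)\big]^{-1}\mathcal B_0(Zf,Zg)+O(\varepsilon^{1/4}).
\end{aligned}
$$

In the standard formula for $\mathcal C$ [15], we write the spectral projection as a contour integral around $i\omega$:

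$$
\frac{\mathcal C}{\varepsilon^2}\,\zeta=\frac1{2\pi i}\oint\Big[4\mathcal T_\Lambda\big(\zeta,\mathcal T_0(\zeta,\bar\zeta)\big)+2\mathcal T_\Lambda\big(\bar\zeta,\mathcal T_{2i\omega}(\zeta,\zeta)\big)\Big]d\Lambda+O(\varepsilon). \tag{17}
$$

The last term comes from $B_3$. So $\mathcal C/\varepsilon^2$ converges to the value of the same expression for the two-amplitude system.

To evaluate that value, write the amplitudes as $z_1(1+2a^2w_1)$ and $z_2(1+2aw_2)$. The linear and quadratic parts of the system become

$$
\begin{aligned}
(\sigma_1-2-a)w_1+w_2&=2a^2\big[(1+a)w_1^2-w_1w_2\big],\\
\Big(\kappa+\frac{2T\Lambda}{\sigma_2+1}\Big)w_2-(1+a\kappa)w_1&=2mw_2^2+2(1-m)a^2w_1^2 .
\end{aligned}
$$

As $\eta\to0$, the second component of the reduced $\mathcal T_\Lambda(w,w')$ tends to $w_2w_2'/Q(\Lambda)$. With the null vector normalized by $w_2=1$, Eq. (17) has the limit

$$
\mathcal C_0=(\alpha+i\beta)\left[\frac4{Q(0)}+\frac2{Q(2i\omega_0)}\right].
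$$

By (14), $1/Q$ is meromorphic off the cut $(-\infty,-1]$, with poles only at $\pm i\omega_0$. It is bounded up to the cut and is $O(1/\Lambda)$ at infinity. On the upper side of the cut, $\operatorname{Im}Q=\operatorname{Im}(\sigma-2)^{-1}<0$. Cauchy's formula gives

$$
\frac1{Q(\Lambda)}=\frac{\alpha+i\beta}{\Lambda-i\omega_0}+\frac{\alpha-i\beta}{\Lambda+i\omega_0}-\int_1^\infty\frac{\chi(u)\,du}{u+\Lambda},
$$

where $\chi(u)=\pi^{-1}\operatorname{Im}[1/Q(-u+i0)]>0$. Substituting and using (15), we obtain

$$
\operatorname{Re}\mathcal C_0=-\frac{4\alpha\beta}{\omega_0}-\int_1^\infty\left[\frac{4\alpha}{u}+\frac{2(\alpha u+2\beta\omega_0)}{u^2+4\omega_0^2}\right]\chi(u)\,du<0 .
$$

The bifurcation is therefore supercritical for every $h\in(1,3)$.

**Nonlinear stability.** We use a standard fact about a smooth map with a finite-dimensional $C^2$ manifold of fixed points. If the spectrum normal to the manifold lies strictly inside the unit circle, every nearby orbit converges exponentially to one of those points. Indeed, in an adapted norm the distance to the manifold contracts at each step, and the tangential displacement is bounded by a multiple of that distance.

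For $s<s_H$, apply this in $H^2$ to the time-one map and the translates of $U_*$. This proves part 1.

For $s$ slightly above $s_H$, let $t_B$ be the breathing period. The monodromy operator on all of $H^2$ is close in norm to $e^{t_B\mathcal L(s_H)}$. It therefore has exactly five eigenvalues, counted with multiplicity, outside a disk of radius less than 1. Four of them equal 1 and come from space and time translations. The fifth is the multiplier of the cycle within the center manifold, which lies in $(0,1)$. Applying the same fact to the time-$t_B$ map proves part 2.

**Stokes parameters.** At $r=0$, mode $j$ contributes $k_jv_j$ times its amplitude. In the critical eigenfunction, the ratio of the contribution of mode 1 to that of mode 2 is $O(ak_1/k_2)=O(\eta^{1/2})$. At the center of the bullet, the fundamental harmonic is thus carried mainly by $|E_2|^2$. The total intensity $|E_1|^2+|E_2|^2$ and the normalized Stokes parameter $(|E_1|^2-|E_2|^2)/(|E_1|^2+|E_2|^2)$ both oscillate at the breathing frequency, nearly in antiphase.

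**Effect of group-velocity mismatch.** The term $\delta\,\partial_\tau$ is unbounded, so persistence needs an argument. Fix a point $U_0\in H^{10}$ on a breathing orbit, and let $\Pi$ be the Floquet projection onto its four neutral modes. The spectral analysis above holds in $H^6$ as well as in $H^2$.

Change the parameters, including $\delta$, by an amount of size $\varrho$. For $\mathbf d=(t_0,\mathbf r_0)$, let $\Psi$ be the new flow over the time $nt_B+t_0$, followed by translation by $\mathbf r_0$.

The derivation of (16) applies to $D\Psi$, since the potential along the orbit is small and decays at infinity. The first two terms of (16) are norm continuous in the parameters, in $\mathbf d$ and in the initial condition. This is because the low factors are norm continuous, the high factors and their adjoints are strongly continuous, and each mixed term contains a compact factor. The third term is uniformly small for large $n$. The $n$th power of the monodromy operator tends to $\Pi$. We can thus fix $n$ so that $\|D\Psi-\Pi\|$ is as small as needed, in both spaces, near $U_0$ and for small $\varrho$ and $\mathbf d$.

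We seek a fixed point $U_0+W$ of $\Psi$, with $\Pi W=0$. The regularity of $U_0$ and Gronwall's inequality give, in $H^6$,

$$
\Psi(U_0)-U_0=\mathbf d\cdot(\partial_t,\nabla)U_0+O(|\mathbf d|^2+\varrho).
$$

The $1-\Pi$ component of the fixed-point equation is a contraction. Its solution $W=O(|\mathbf d|^2+\varrho)$ is continuous in $\mathbf d$. The $\Pi$ component then has the form $\mathbf d=O(|\mathbf d|^2+\varrho)$, and Brouwer's theorem gives a solution $\mathbf d=O(\varrho)$. Performing this step among functions even in $x$ and $y$ makes $\mathbf r_0$ parallel to the $\tau$ axis.

The space-time translates of this solution form a four-dimensional manifold of fixed points of $\Psi$. Since $D\Psi$ is close to $\Pi$, the manifold attracts a full $H^2$ neighborhood, whose size is independent of small $\varrho$. The state reached after the time $t_B$ is a nearby fixed point of $\Psi$, so it is a small translate of the initial state. The solution is therefore periodic, with period close to $t_B$, in a frame moving at speed $O(\varrho)$. This proves part 3. ∎

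The theorem gives stable breathing DLBs on an open set of parameters of Eq. (1). These bullets have small amplitude, and one polarization is far detuned. We have not quantified how negative $\theta_1$ or how small $\varepsilon$ must be, and the theorem does not cover the large-amplitude solutions simulated in [3] at $\theta_1=5$, $\theta_2=4$.
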